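# A short proof of Lipschitz regularity for Toeplitz equations in the ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cascante, Fàbrega and Pascuas proved that an integrable holomorphic solution of a Toeplitz equation in the unit ball of $\mathbb C^n$ is as smooth as the symbol and the data, provided the symbol has no zeros on the sphere. We give a short proof that covers the Hardy space, all standard Bergman weights and all orders of smoothness, with the norm estimate. A truncation argument shows that a solution grows no faster than the data, and we apply this once to each derivative.

## 1. Introduction

Let $\mathbb B$ be the unit ball of $\mathbb C^n$ and $\mathbb S$ its boundary, with normalized measures $\nu$ and $\sigma$. Write
$$\rho(z)=1-|z|^2,\qquad d(z,w)=|1-\langle z,w\rangle|,$$
and let $\partial^\alpha=\partial^{|\alpha|}/\partial z^\alpha$. Put
$$\nu_0=\sigma,\qquad d\nu_N=\frac{\Gamma(n+N)}{n!\,\Gamma(N)}\,\rho^{N-1}d\nu\quad(N>0).$$
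For $N>0$ let $A_N$ be the space of holomorphic functions in $L^1(\nu_N)$, and let $A_0=H^1$. In both cases $\|f\|_N=\int|f|\,d\nu_N$. The Szegő projection ($N=0$) and the weighted Bergman projections ($N>0$) are
$$P_N\psi(z)=\int\frac{\psi(w)\,d\nu_N(w)}{(1-\langle z,w\rangle)^{n+N}}.$$
The Toeplitz operator with symbol $\varphi$ is $f\mapsto P_N(\varphi f)$.

Fix $\tau>0$ and an integer $k>\tau$. The holomorphic Lipschitz–Zygmund space $B^\infty_\tau$ consists of the holomorphic functions $g$ with
$$\|g\|_{B^\infty_\tau}=\max_{|\alpha|\le k}\|\rho^{k-\tau}\partial^\alpha g\|_\infty<\infty.$$
We write $\Lambda_\tau$ for the Lipschitz–Zygmund space on $\mathbb S$.

### Known results

For $n=1$, Dyakonov [3, Theorem 3.1] proved that the kernel in $H^1$ of a Toeplitz operator with a zero-free symbol in $\Lambda_\tau$ is contained in $B^\infty_\tau$. Cascante, Fàbrega and Pascuas [1] extended this to all $n$, all $N\ge0$ and inhomogeneous equations.

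To define their symbols, put
$$\widetilde\varphi=\rho\,|\bar\partial\varphi|+\rho^{1/2}\sum_{i<j}|z_i\bar\partial_j\varphi-z_j\bar\partial_i\varphi|.$$
For $0<\tau_0\le\tau$ with $\tau_0<1/2$, the class $G^{\tau_0}_{\tau,k}$ consists of those $\varphi\in C^k(\mathbb B)\cap C(\overline{\mathbb B})$ such that $\widetilde\varphi\le C\rho^{\tau_0}$ and, for $|\alpha|=m\le k$,
$$|\partial^\alpha\varphi|\le C\begin{cases}1,&m<\tau,\\ \log(e/\rho),&m=\tau,\\ \rho^{\tau-m},&m>\tau.\end{cases}$$

**Theorem A** ([1, Theorems 1.1, 1.4 and 1.5]). *Let $N\ge0$ and $\varphi\in G^{\tau_0}_{\tau,k}$, or let $N=0$ and $\varphi\in\Lambda_\tau$. Suppose that $\varphi$ has no zeros on $\mathbb S$. If $f\in A_N$ and $h=P_N(\varphi f)\in B^\infty_\tau$, then $f\in B^\infty_\tau$. For symbols in $G^{\tau_0}_{\tau,k}$, moreover,*
$$\|f\|_{B^\infty_\tau}\le C\big(\|f\|_N+\|h\|_{B^\infty_\tau}\big),\tag{1}$$
*with $C$ independent of $f$ and $h$.*

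The proof in [1] is the only one I know in this generality. It rewrites the equation using Charpentier's solution operators for $\bar\partial$ and then runs three bootstraps. The first improves the weight in $L^1$. The second, following [3], raises the exponent in $L^p$ by means of Besov embeddings. The third raises the Lipschitz exponent in steps of $\tau_0$. Symbols in $\Lambda_\tau$ with $\tau\le1/2$ receive a further argument.

### What is new

The contribution of this note is a simpler proof. We give it under a hypothesis that contains both symbol classes and does not involve tangential derivatives. Throughout,
$$\theta=1-\tau/k\in(0,1),\qquad\text{so that}\quad\theta k=k-\tau.$$

**Theorem 1.** *Let $N\ge0$. Let $\varphi\in C^k(\mathbb B)$ be Hölder continuous on $\overline{\mathbb B}$, with any positive exponent, and have no zeros on $\mathbb S$. Suppose that*
$$|\partial^\alpha\varphi|\le C\rho^{-\theta|\alpha|}\qquad(|\alpha|\le k).\tag{2}$$
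*If $f\in A_N$ and $h=P_N(\varphi f)\in B^\infty_\tau$, then $f\in B^\infty_\tau$ and (1) holds.*

Two observations replace the three bootstraps.

* A truncation argument (Lemma 2) passes from $L^1$ to the desired pointwise bound in one step. It needs no intermediate function spaces, and the kernel to which we apply it is just a power of $d$.
* The exponent in (2) is linear in $|\alpha|$, so Leibniz's rule preserves bounds of this form. They are wasteful at intermediate orders but exact at order $k$. Thus no product estimates or case distinctions on $\tau$ are needed.

Section 2 collects standard facts, and Section 3 contains the whole proof of Theorem 1. Section 4 checks that Theorem 1 contains Theorem A. These sections use no $\bar\partial$-theory and no result from [1]. An appendix recovers the technical Theorem 3.1 of [1] as well.

Several ingredients are classical. Freezing the symbol is the usual commutator device, and it appears in [1, Proposition 2.21 and Theorem 3.7]. Formula (6) below is well known, and it is combined with Leibniz's rule in [1, Lemma 4.8]. Lemma 2 is a version for positive kernels of "regularity lifting" by contractions; see [4].

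## 2. Standard facts

Constants implied by $\lesssim$ depend only on $\varphi$ and the fixed numerical parameters. They do not depend on $f$, on $h$, or on the parameter $\delta$ used below.

**Two quoted results.** The first is the reproducing formula $P_Nf=f$ for $f\in A_N$ [6, Chapters 5 and 7]. It implies that $|\partial^\alpha f|\lesssim\|f\|_N$ on each compact subset of $\mathbb B$.

The second is the Forelli–Rudin estimate [6, Proposition 1.4.10]: for $N\ge0$ and $z\in\mathbb B$,
$$\int\frac{d\nu_N(w)}{d(z,w)^{n+N+c}}\lesssim\begin{cases}1,&c<0,\\ \rho(z)^{-c},&c>0.\end{cases}\tag{3}$$
By Fatou's lemma the case $c<0$ also holds for $z\in\mathbb S$. Applying (3) to $\nu_{N-s}$ gives
$$\int\frac{\rho(w)^{-s}\,d\nu_N(w)}{d(z,w)^{n+N}}\lesssim\rho(z)^{-s}\qquad(0<s<N).\tag{4}$$

**Integration along radii.** Since $\rho(tz)\ge\max(\rho(z),1-t)$ for $0\le t\le1$,
$$\int_0^1\rho(tz)^{-\theta(m+1)}dt\le\frac{\rho(z)^{-\theta m}}{1-\theta}.$$
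So if all real derivatives of order $k$ of a function are $O(\rho^{-\theta k})$, downward induction shows that those of order $m\le k$ are $O(\rho^{-\theta m})$. In particular, for $h\in B^\infty_\tau$,
$$|\partial^\alpha h|\lesssim\|h\|_{B^\infty_\tau}\,\rho^{-\theta|\alpha|}\qquad(|\alpha|\le k).\tag{5}$$

**Integration by parts.** For $N\ge0$ and $g\in C^1(\overline{\mathbb B})$,
$$\int\partial_jg\,d\nu_{N+1}=(n+N)\int\bar w_j\,g\,d\nu_N.$$
For $N>0$ this follows from $\partial_j\rho^N=-N\bar w_j\rho^{N-1}$, and for $N=0$ it is the divergence theorem. Take $g(w)=\psi(w)(1-\langle z,w\rangle)^{-n-N-1}$. The second factor is antiholomorphic in $w$, so we get $P_{N+1}\partial_j\psi=\partial_jP_N\psi$. Hence
$$\partial^\alpha P_N\psi=P_{N+m}\,\partial^\alpha\psi\qquad\big(|\alpha|=m,\ \psi\in C^m(\overline{\mathbb B})\big).\tag{6}$$

## 3. Proof of Theorem 1

**Lemma 2.** *On a finite measure space, let $K$ be an integral operator with a nonnegative symmetric kernel and $K1\le\frac12$. Let $F,v\ge0$ be integrable, with $Kv\le\frac12v$. If $F\le v+KF$ a.e., then $F\le2v$ a.e.*

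*Proof.* Put $u=(F-2v)_+$. Since $F\le2v+u$, we have
$$F\le v+2Kv+Ku\le2v+Ku,$$
so $u\le Ku$. By symmetry and Tonelli's theorem,
$$\int u\le\int Ku=\int u\cdot K1\le\tfrac12\int u<\infty.$$
Hence $u=0$ a.e. ∎

Let $\varphi$ be as in Theorem 1. Since $|z-w|^2\le2d(z,w)$, there is $\varepsilon\in(0,\frac12)$ with $|\varphi(z)-\varphi(w)|\lesssim d(z,w)^{2\varepsilon}$ on $\overline{\mathbb B}\times\overline{\mathbb B}$.

For any $N\ge0$, $f\in A_N$ and $h=P_N(\varphi f)$, the reproducing formula gives
$$\varphi(z)\partial^\alpha f(z)-\partial^\alpha h(z)=\int\big(\varphi(z)-\varphi(w)\big)f(w)\,\partial_z^\alpha(1-\langle z,w\rangle)^{-n-N}\,d\nu_N(w).$$
Therefore
$$|\partial^\alpha f(z)|\lesssim|\partial^\alpha h(z)|+\int\frac{|f(w)|\,d\nu_N(w)}{d(z,w)^{n+N+|\alpha|-2\varepsilon}}\qquad(z\in\mathbb B).\tag{7}$$
Indeed, near $\mathbb S$ the function $|\varphi|$ is bounded below, and we divide by it. On the remaining compact set, $|\partial^\alpha f|\lesssim\|f\|_N$ and the integral in (7) is comparable to $\|f\|_N$.

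**Proposition 3** (a solution grows no faster than the data). *Let $N\ge0$, and let $s=0$ or $0<s<N$. For every $f\in A_N$,*
$$\|\rho^sf\|_\infty\lesssim\|f\|_N+\|\rho^sP_N(\varphi f)\|_\infty.$$

The left side is not assumed to be finite.

*Proof.* Let $E$ be the right side, which we may assume finite. By (7) with $\alpha=0$, there is a constant $C_0$ such that
$$|f(z)|\le C_0E\rho(z)^{-s}+C_0\int\frac{|f(w)|\,d\nu_N(w)}{d(z,w)^{n+N-2\varepsilon}}\qquad\text{for $\nu_N$-a.e. }z.\tag{8}$$
When $N=0$ we read $\rho^{-s}$ as $1$, and (8) follows from (7) by taking radial limits and using $d(z,w)\le2d(rz,w)$ for $0<r<1$.

For $0<\delta<1$, let $K$ be the integral operator, with respect to $\nu_N$, with the symmetric kernel
$$C_0\,d^{\,2\varepsilon-n-N}\,\mathbf 1_{\{d<\delta\}}.$$
This kernel is bounded both by $C_0\delta^\varepsilon d^{\,\varepsilon-n-N}$ and by $C_0\delta^\varepsilon d^{-n-N}$. So (3) and (4) give $K1\lesssim\delta^\varepsilon$ and $K\rho^{-s}\lesssim\delta^\varepsilon\rho^{-s}$. Fix $\delta$, independently of $f$, so that
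$$K1\le\tfrac12,\qquad K\rho^{-s}\le\tfrac12\rho^{-s}.$$
The part of the integral in (8) where $d\ge\delta$ is at most $\delta^{-n-N}E$. Thus
$$|f|\le v+K|f|,\qquad\text{where }v=C_0(1+\delta^{-n-N})E\rho^{-s}.$$
Lemma 2 gives $|f|\le2v$ $\nu_N$-a.e. The bound then holds throughout $\mathbb B$, by continuity if $N>0$ and by the Poisson representation of $H^1$ functions if $N=0$. ∎

*Proof of Theorem 1.* Put $E=\|f\|_N+\|h\|_{B^\infty_\tau}$. We show by induction on $m=0,\dots,k$ that
$$|\partial^\alpha f|\lesssim E\rho^{-\theta m}\qquad(|\alpha|=m).\tag{9}$$
Since $\theta m\le k-\tau$, this proves the theorem. The case $m=0$ follows from (5) and Proposition 3 with $s=0$.

Let $1\le|\alpha|=m\le k$, and assume (9) for lower orders. By Leibniz's rule and (2),
$$\partial^\alpha(\varphi f)=\varphi\,\partial^\alpha f+R,\qquad|R|\lesssim E\rho^{-\theta m}.$$
Inserting $|f|\lesssim E$ into (7) and using (3) and (5), we get the preliminary bound
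$$|\partial^\alpha f|\lesssim E\rho^{-a},\qquad a=\max(\theta m,\,m-2\varepsilon)<m.$$
As $\rho^{-a}\in L^1(\nu_{N+m})$, it follows that $\partial^\alpha f\in A_{N+m}$, with norm $\lesssim E$.

It also follows that (6) holds for $\psi=\varphi f$. To see this, apply (6) to $\psi_r(w)=\psi(rw)$ and let $r\uparrow1$. Dominated convergence applies because $|\psi_r|\lesssim E$ and $|\partial^\alpha\psi_r|\lesssim E\rho^{-a}$, uniformly in $r$.

Hence $\partial^\alpha f$ solves a Toeplitz equation with the same symbol:
$$P_{N+m}(\varphi\,\partial^\alpha f)=\partial^\alpha h-P_{N+m}R.$$
Since $0<\theta m<N+m$, estimates (5) and (4) show that the right side has modulus $\lesssim E\rho^{-\theta m}$. Proposition 3, with $N+m$ in place of $N$ and $s=\theta m$, gives (9). ∎

## 4. Theorem 1 contains Theorem A

We use the Hardy–Littlewood observation that if $\varphi\in C^1(\mathbb B)\cap C(\overline{\mathbb B})$ and $|\nabla\varphi|\lesssim\rho^{\gamma-1}$ with $0<\gamma<1$, then $\varphi$ is $\gamma$-Hölder on $\overline{\mathbb B}$. For the proof, when $t=|z-w|<1$, integrate along the polygonal path through $z$, $(1-t)z$, $(1-t)w$, $w$.

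**Symbols in $G^{\tau_0}_{\tau,k}$.** For $1\le m\le k$ we have $\theta m>0$ and $\theta m\ge m-\tau$. So each of $1$, $\log(e/\rho)$ and $\rho^{\tau-m}$ is $O(\rho^{-\theta m})$, and (2) holds. Also $|\nabla\varphi|\lesssim\rho^{-\theta}+\rho^{\tau_0-1}$, so $\varphi$ is Hölder continuous.

**Symbols in $\Lambda_\tau$.** By the classical characterization of $\Lambda_\tau$ [5, §15], the harmonic extension $\Phi$ of $\varphi$ satisfies $|\nabla^k\Phi|\lesssim\rho^{\tau-k}=\rho^{-\theta k}$. Integration along radii gives $|\nabla^m\Phi|\lesssim\rho^{-\theta m}$ for all $m\le k$. So $\Phi$ satisfies (2), and the case $m=1$ shows that it is Hölder continuous.

This proves Theorem A, with the estimate (1) in all cases. ∎

For example, if $0\not\equiv f\in H^1$ and $\varphi=\bar f/f\in\Lambda_\tau$, then $P_0(\varphi f)=\overline{f(0)}$, so $f\in B^\infty_\tau$. This is the theorem on arguments of [3] and [1].

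## Appendix. The $\bar\partial$-form of the theorem

In [1], Theorem A is deduced from a statement about Charpentier's operator
$$\mathcal K^N\eta(z)=\int_{\mathbb B}\mathcal K^N(w,z)\wedge\eta(w),\qquad N\ge0,$$
which acts on $(0,1)$-forms. That statement allows slightly less integrability of $f$. We did not need it, but it too follows from Lemma 2 and Theorem 1.

We use the basic properties of this operator, due to Charpentier [2] and written here in the form used in [1]. Let
$$Q(z,w)=d(z,w)^{n-N-1}\big(d(z,w)^2-\rho(z)\rho(w)\big)^{1/2-n}.$$
This kernel is symmetric.

* **(a)** For $\psi\in C^1(\overline{\mathbb B})$, we have $\psi=P_N\psi+\mathcal K^N\bar\partial\psi$.
* **(b)** For $\psi\in C^1(\mathbb B)$, we have $|\mathcal K^N(w,z)\wedge\bar\partial\psi(w)|\lesssim Q(z,w)\rho(w)^{N-1}\widetilde\psi(w)$.
* **(c)** For $M>N$, we have $\sup_z\int Q(z,w)\,d\nu_M(w)<\infty$ (see [2, Lemme I.1]).

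**Corollary 4** ([1, Theorem 3.1]). *Let $N\ge0$ and $0<N_0<N+\tau_0$, and let $\varphi\in G^{\tau_0}_{\tau,k}$ have no zeros on $\mathbb S$. If $f\in A_{N_0}$ and $h\in B^\infty_\tau$ satisfy*
$$\varphi f=\mathcal K^N(f\bar\partial\varphi)+h,$$
*then $f\in B^\infty_\tau$ and $\|f\|_{B^\infty_\tau}\lesssim E:=\|f\|_{N_0}+\|h\|_{B^\infty_\tau}$.*

*Proof.* Choose $M$ with $\max(N,N_0)<M<N+\tau_0$, and put $b=N+\tau_0-M>0$. Then $f\in A_M$.

The function $\psi=\varphi f$ satisfies $\bar\partial\psi=f\bar\partial\varphi$ and $\widetilde\psi\lesssim\rho^{\tau_0}|f|$. Dividing the equation by $\varphi$ near $\mathbb S$, and using $|f|\lesssim E$ elsewhere, we get from (b)
$$|f(z)|\lesssim E+\int Q(z,w)\rho(w)^b|f(w)|\,d\nu_M(w).$$
Since $\{\rho\ge\delta\}$ is compact, $\rho^b|f|\le\delta^b|f|+C_\delta E$. So (c) gives
$$|f(z)|\le C'_\delta E+C\delta^b\int Q(z,w)|f(w)|\,d\nu_M(w).$$
For small $\delta$, (c) allows us to apply Lemma 2 with constant $v$. It yields $|f|\lesssim E$.

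Now $\widetilde\psi\lesssim E\rho^{\tau_0}$. Because $\rho(w)\le\rho(rw)$ and $\tau_0<1/2$, the dilates $\psi_r$ satisfy
$$\widetilde{\psi_r}(w)\le\Big(\frac{\rho(w)}{\rho(rw)}\Big)^{1/2}\widetilde\psi(rw)\lesssim E\rho(w)^{\tau_0}.$$
By (b), (c) and dominated convergence, (a) passes from $\psi_r$ to $\psi$. Comparing with the given equation, we find $h=P_N(\varphi f)$. Since $\|f\|_N\lesssim E$, Theorem 1 completes the proof. ∎
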